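# Subgap optical weight of the doped Hubbard model in any finite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo calculations in infinite dimensions indicate that the Drude and mid-infrared weights of the Hubbard model grow linearly with the hole doping $\delta$. We prove this law for their sum $W$, at finite $U$, on the hypercubic lattice in every finite dimension $d\ge2$. Below the Mott gap, $W\le Ct\delta$ apart from a thermally activated term. In the ground state at large $U$, $W=\pi t\delta\,[1+O(\delta^{2/d})+O((t/U)^\alpha)]$ for any $\alpha<2/(d+2)$, and this weight lies at frequencies of order $t$. The relative errors are uniform as $\delta\to0$. Nothing is assumed about magnetic order, Fermi-liquid behavior, or phase separation.

## I. Introduction

When holes are added to an insulating cuprate, optical absorption appears inside the gap as a Drude peak and a mid-infrared (mid-IR) band [1]. The weight of these features follows the number of holes and not the much larger number of electrons. This is a principal reason for regarding the cuprates as doped Mott insulators.

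Jarrell, Freericks, and Pruschke [2] found this behavior in the infinite-dimensional Hubbard model, using quantum Monte Carlo and maximum-entropy continuation. They proposed that it is generic in all dimensions above one. Later numerical work has refined the spectra considerably [3], although exact diagonalization in two dimensions suggests that the Drude weight alone may vanish as $\delta^2$ [4]. Linear doping laws also follow from formal expansions in $t/U$ [5,6] and from variational wave functions [7]. Exact solutions exist in one dimension [8].

Much less has been proved for $d\ge2$. The $f$-sum rule bounds the low-frequency weight by the kinetic energy [9], but this does not vanish at half filling. Rigorous strong-coupling transformations [10] leave a remainder that is independent of doping, and therefore dominates as $\delta\to0$ at fixed $U$. Very recently Grover [11] proved that the half-filled model has a charge gap at large $U$ and is insensitive to boundary twists. Those results concern the insulator. We know of no proof that the subgap weight of the doped model is proportional to $\delta$.

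Here we give such a proof. For any $U>0$ we bound the optical weight below the frequency $U-2\mu$ by a constant times $\delta$, plus an activated term ($\mu$ is the chemical potential). At large $U$ and $T=0$ we also obtain the matching lower bound and the slope,

$$W=\pi t\,\delta\left[1+O(\delta^{2/d})+O\big((t/U)^{\alpha}\big)\right],\qquad \alpha<\frac{2}{d+2}. \tag{1}$$

The argument rests on the pseudospin symmetry of the model [12]. A pseudospin rotation turns a low-frequency charge fluctuation into a process that lowers the grand-canonical energy. The same rotation raises the energy per site of a lightly doped state by only $O(\delta)$. Few such processes are therefore available, and a counting argument due to Buchholz [13] makes this precise.

Section II defines the conductivity and proves three general estimates. Section III contains the results. Section IV relates them to experiment, and Section V concludes.

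## II. Method

We work on a periodic hypercubic lattice with $V=L^d$ sites and $L$ even. The Hamiltonian is

$$H=H_t+\frac U2\sum_xq_x^2,\qquad H_t=-t\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}), \tag{2}$$

with $q_x=n_{x\uparrow}+n_{x\downarrow}-1$. The electron charge, lattice constant, $\hbar$, and $k_B$ are set to one. The pseudospin operators

$$\eta^+=\sum_x(-1)^xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow},\qquad \eta^-=(\eta^+)^\dagger,\qquad \eta^z=\frac12\sum_xq_x \tag{3}$$

generate an SU(2) that commutes with $H$ [12]. Its rotations are products of on-site unitaries. They commute with even translations, meaning those that preserve the two sublattices.

Up to a constant, the usual grand-canonical Hamiltonian $H_t+U\sum_x n_{x\uparrow}n_{x\downarrow}-\mu\sum_{x\sigma}n_{x\sigma}$ equals

$$K=H+\Delta\,\eta^z,\qquad \Delta=U-2\mu. \tag{4}$$

We take $\Delta\ge0$. The doping $\delta=-\langle q_x\rangle$ is nondecreasing in $\Delta$.

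At $T>0$ the state is $\rho\propto e^{-K/T}$. At $T=0$ it is any translation-invariant mixture of ground states of $K$ that commutes with $\eta^z$. Every doping $0<\delta<1$ can be reached in this way. The thermodynamic limit is taken along any sequence on which $\Delta$ and all local expectation values converge.

*Conductivity.* Write $Y(\tau)=e^{iH\tau}Ye^{-iH\tau}$ and $\dot Y=i[H,Y]$. A unit field pulse along the first axis produces the current $i\sum_yy_1\langle[j_0(\tau),q_y]\rangle$, where $j_0$ is the bond current in that direction. Averaging over axes and using the continuity equation puts the Kubo formula in the form

$$\frac1\pi\int\sigma(\omega)e^{i\omega\tau}d\omega=-\frac1{2d}\sum_y|y|^2\,i\langle[\dot q_0(\tau),q_y]\rangle \tag{5}$$

in the thermodynamic limit. The sum converges by the locality bound below.

The real conductivity $\sigma$ is an even positive measure. Indeed, the Lehmann representation shows that $\sum_y\cos({\bf k}\cdot y)\,i\langle[\dot q_0(\tau),q_y]\rangle$ is an even positive-definite function of $\tau$. This function vanishes at ${\bf k}=0$, and Eq. (5) is its $k^2$ coefficient averaged over axes. The measure includes any delta function at $\omega=0$, whose coefficient is the Drude weight $D$.

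The quantity of interest is $W(\Omega)=\frac12\int_{[-\Omega,\Omega]}\sigma\,d\omega$. In particular $D\le2W(\Omega)$.

We say that $Y$ *transfers* the energy $E_a-E_b$ if $Y_{ab}\neq0$ between eigenstates of $H$. For a smooth, compactly supported filter $f(\omega)=\int\hat f(\tau)e^{i\omega\tau}d\tau$, define

$$Y^f=\int\hat f(\tau)Y(\tau)\,d\tau,\qquad\text{so that}\qquad Y^f_{ab}=f(E_a-E_b)Y_{ab}.$$

Filtering commutes with pseudospin rotations. Since $\rho$ commutes with $H$, Eq. (5) gives, for real even $f$,

$$W_f\equiv\frac12\int\sigma f^2d\omega=-\frac{\pi}{4d}\sum_y|y|^2G_y,\qquad G_y=i\langle[\dot q_0^f,q_y^f]\rangle. \tag{6}$$

Charge conservation gives $\sum_yG_y=0$.

*Locality.* Let $Y$ have definite fermion parity. Let $\epsilon_r(Y)$ be its norm distance from the operators of that parity supported in the cube of radius $r$ about the origin, and put

$$\|Y\|_p=\|Y\|+\sup_{r\ge0}\,(1+r)^p\epsilon_r(Y).$$

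For $Y$ supported within radius $r_0$, the Lieb–Robinson bound [14] states that

$$\epsilon_r(Y(\tau))\le C(1+r_0)^d\|Y\|\,e^{v|\tau|-(r-r_0)}. \tag{7}$$

Here $C$ and $v/t$ depend only on $d$, because on-site terms do not affect the velocity. Taking $r_0\simeq r/2$ gives $\|Y(\tau)\|_p\le C_p(1+t|\tau|)^p\|Y\|_p$ for general $Y$.

Fix an energy $\gamma$ with $0<\gamma\le\Delta/3$. All our filters have support of size $O(\gamma)$ and vary smoothly on the scale $\gamma$. Constants may depend on $d$, on the exponents used, and on upper bounds for $t/\gamma$ and $\Delta/\gamma$. They never depend on $\delta$, $T$, or $L$. With this convention,

$$\|Y^f\|_p\le C_p\|Y\|_p,\qquad \|[X,Y_y]_\mp\|\le C_p(1+|y|)^{-p}\|X\|_p\|Y\|_p. \tag{8}$$

Here $Y_y$ is the translate of $Y$, and the anticommutator is used when both operators are odd. Finally, put

$$\nu=\delta\quad(T=0),\qquad \nu=\delta+e^{-\gamma/2T}+o(1)\quad(T>0), \tag{9}$$

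where $o(1)$ vanishes as $L\to\infty$ and does not depend on the operators considered.

The first estimate shows that low-energy operators carrying pseudospin are almost inactive at small doping.

**Lemma 1.** *Let $Y$ have definite parity and obey $[{\bf n}\cdot\boldsymbol\eta,Y]=mY$ for a unit vector ${\bf n}$ and some $m\ne0$. If $Y$ transfers no energy above $|m|\Delta-\gamma$, then $\langle Y^\dagger Y\rangle\le C\nu\|Y\|_{d+1}^2$.*

*Proof.* Choose a pseudospin rotation $\Theta$ such that $B=\Theta Y\Theta^\dagger$ obeys $[\eta^z,B]=-|m|B$. Then $B$ lowers $K$ by at least $\gamma$. With all sums running over the $V/2$ even translates, define

$$M_j=\sum_{x_1,\dots,x_j}B_{x_1}^\dagger\cdots B^\dagger_{x_j}B_{x_j}\cdots B_{x_1},\qquad \kappa=\sum_y\|[B,B_y^\dagger]_\mp\|\le C\|Y\|_{d+1}^2 .$$

The expectation of $M_1$ in the rotated state $\Theta\rho\Theta^\dagger$ is $(V/2)\langle Y^\dagger Y\rangle$.

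We first adapt the counting argument of Ref. [13]. For any vector $\chi$,

$$\|M_1\chi\|^2=\sum_{xy}\big(B_x\chi,[B_x,B_y^\dagger]_\mp B_y\chi\big)\pm\sum_{xy}\big(B_yB_x\chi,B_xB_y\chi\big).$$

The Schwarz inequality then gives $M_1^2\le\kappa M_1+M_2$.

Let $u_j$ be the expectation of $M_j$ in some state, with $u_0=1$. Consider the positive functional that takes $X$ to the expectation of $\sum B^\dagger\cdots B^\dagger XB\cdots B$, with $j$ factors on each side. The Schwarz inequality for this functional gives $u_{j+1}^2\le u_j(\kappa u_{j+1}+u_{j+2})$. Thus, while it is positive, the ratio $u_{j+1}/u_j$ falls by at most $\kappa$ per step. It follows that

$$u_1\le(j-1)\kappa+u_j^{1/j}\qquad(j\ge1). \tag{10}$$

Now decompose $\rho=\sum_Sw_S\rho_S$ by total pseudospin $S$, and apply Eq. (10) to each state $\Theta\rho_S\Theta^\dagger$.

At $T=0$, $\eta^-$ annihilates every ground state, because it lowers $K$ by $\Delta$. Hence $\eta^z=-S$ and $\langle S\rangle=\delta V/2$. The rotated state is supported at most $2\Delta S$ above the ground energy of $K$, so $u_j=0$ once $j\gamma>2\Delta S$. Therefore $u_1\le2\kappa\Delta S/\gamma$. Averaging over $S$ proves the claim.

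At $T>0$, the Boltzmann weights within a multiplet differ by at most a factor $e^{2\Delta S/T}$. Therefore

$$w_S\,\Theta\rho_S\Theta^\dagger\le e^{2\Delta S/T}\rho. \tag{11}$$

If $X$ lowers $K$ by at least $j\gamma$, detailed balance gives $\langle X^\dagger X\rangle\le e^{-j\gamma/T}\|X\|^2$. Hence

$$u_j\le w_S^{-1}e^{(2\Delta S-j\gamma)/T}\,(V\|Y\|^2/2)^j .$$

Choose $j=j_S=\lceil4\Delta S/\gamma+\ln(V+1)\rceil$. There are at most $V+1$ values of $S$. Treating the weights above and below $1/(V+1)$ separately shows that $\sum_Sw_S^{1-1/j_S}\le6$. The average of Eq. (10) is then

$$\frac V2\langle Y^\dagger Y\rangle\le\kappa\Big[\frac{4\Delta\langle S\rangle}{\gamma}+\ln(V+1)\Big]+3V\|Y\|^2e^{-\gamma/2T}.$$

Within a multiplet, $\eta^z+S$ has a truncated geometric distribution with mean at most $T/\Delta$. Thus $\langle S\rangle\le\delta V/2+T/\Delta$, which completes the proof. ∎

Call a pseudospin multiplet of operators *soft* if it satisfies two conditions:

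1. It is a vector of three even Hermitian operators ($s=1$) or a doublet of odd operators ($s=\frac12$).
2. It transfers only energies in $[-2\Delta,\,s\Delta-2\gamma]$.

The conclusion of Lemma 1 holds for each member of such a multiplet, even if the upper limit is raised to $s\Delta-\gamma$. For doublets this is immediate. A Cartesian component of a vector is a sum of two operators with $m=\pm1$ about a perpendicular axis. Translates of soft multiplets are soft, up to signs of their members.

Lemma 1 bounds a correlation of two soft operators by $C\nu$, but gives no decay with distance. Equation (8) gives decay, but no factor $\nu$. The next estimate retains both.

**Lemma 2.** *Let $A_i$ list the members of a bounded number of soft multiplets. Suppose that $\|A_i\|\le C$ and that $\|A_i\|_p\le C_pR^p$ for all $p$, where $R\ge1$. Let $O=\sum_{ij}A_i^\dagger X_{ij}A_j$, with arbitrary operators $X_{ij}$ of norm at most $C$. Then, for $0<\alpha<\frac12$,*

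$$|\langle O\rangle|\le C_\alpha R^{2d+2}\,\|O\|^\alpha\,\nu .$$

*Proof.* The positive operator $Q=\sum_iA_i^\dagger A_i$ is rotation invariant. Hence, for $\lambda\ge0$, the operator $Y_i=A_ie^{-\lambda Q}$ transforms like $A_i$. Since $A_i^\dagger A_i\le Q$, we have $\|Y_i\|\le C(1+\lambda)^{-1/2}$.

Replace each $A_j$ by its approximation within radius $r$, and use $\|e^{-\lambda Q}-e^{-\lambda Q'}\|\le\lambda\|Q-Q'\|$ for $Q,Q'\ge0$. This gives

$$\epsilon_r(Y_i)\le C_p(1+\lambda)\big[R/(1+r)\big]^p .$$

Also $\epsilon_r(Y_i)\le\|Y_i\|$. Take the geometric mean of these two bounds, with weights $(d+1)/p$ and $1-(d+1)/p$. The result is

$$\|Y_i\|_{d+1}\le C_pR^{d+1}(1+\lambda)^{-1/2+3(d+1)/2p}.$$

Let $g$ equal one on the energy range of $A_i$ and vanish above $s\Delta-\gamma$. Then $\langle A_i^\dagger Y_i\rangle=\langle A_i^\dagger Y_i^g\rangle$. The Schwarz inequality and Lemma 1, applied to both factors, give

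$$\langle Qe^{-\lambda Q}\rangle\le C_p\,\nu R^{2d+2}(1+\lambda)^{-1/2+3(d+1)/2p}.$$

For $p$ large enough, it follows that

$$\langle Q^{1-\alpha}\rangle=\frac1{\Gamma(\alpha)}\int_0^\infty\lambda^{\alpha-1}\langle Qe^{-\lambda Q}\rangle\,d\lambda\le C_\alpha\nu R^{2d+2}. \tag{12}$$

For $\zeta>0$, consider $F(z)=(Q+\zeta)^{-z/2}O(Q+\zeta)^{-z/2}$. Its norm is $\|O\|$ on the line ${\rm Re}\,z=0$. On ${\rm Re}\,z=1$ it is at most $C$, because $\|A_j(Q+\zeta)^{-1/2}\|\le1$. The three-lines theorem gives $\|F(1-\alpha)\|\le C\|O\|^\alpha$. Hence

$$|\langle O\rangle|\le C\|O\|^\alpha\langle(Q+\zeta)^{1-\alpha}\rangle .$$

Letting $\zeta\to0$ and using Eq. (12) proves the lemma. ∎

The last estimate treats expectation values that are linear in a vector. It uses an uncertainty inequality of the Pitaevskii–Stringari type [15].

**Lemma 3.** *Let ${\bf Y}$ be a pseudospin vector of even Hermitian operators, with $\|Y^z\|_p\le C_p$ for all $p$. At $T=0$, $|\langle Y^z\rangle|\le C\delta$.*

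*Proof.* Filter ${\bf Y}$ with a real even function that is supported in $[-\gamma,\gamma]$ and equals one at zero. This leaves $\langle Y^z\rangle$ unchanged and makes ${\bf Y}$ soft.

Let $X=\sum_xY^-_x$, summed over even translates, with $Y^\pm=Y^x\pm iY^y$. Both $X$ and $\eta^-$ annihilate the ground states. Hence $V\langle Y^z\rangle=\langle[\eta^+,X]\rangle=-\langle X\eta^+\rangle$, and

$$V^2\langle Y^z\rangle^2\le\langle XX^\dagger\rangle\langle\eta^-\eta^+\rangle=\langle[X,X^\dagger]\rangle\,\delta V .$$

Lemma 2 with $R=1+|y|$, together with Eq. (8), gives $\sum_y|\langle[Y_0^-,Y_y^+]\rangle|\le C\delta$. Thus $\langle[X,X^\dagger]\rangle\le C\delta V$, and the claim follows. ∎

## III. Results

We begin with an upper bound that requires no strong-coupling assumption. Let $N(\omega)$ be the single-particle density of states, with $\omega$ measured from the chemical potential. Activated terms are understood to vanish at $T=0$.

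**Theorem 1.** *Let $U>0$, $T\ge0$, and $0<\Omega<\Delta$. In the thermodynamic limit,*

$$\frac{W(\Omega)}t+\int_{0^+}^\Omega N(\omega)\,d\omega\le C\left[\delta+e^{-(\Delta-\Omega)/6T}\right]. \tag{13}$$

*The constant depends only on $d$ and on upper bounds for $t/(\Delta-\Omega)$ and $\Delta/(\Delta-\Omega)$.*

*Proof.* Put $\gamma=(\Delta-\Omega)/3$. Choose a real even $f$ that equals one on $[-\Omega,\Omega]$ and vanishes for $|\omega|\ge\Omega+\gamma$. Positivity of $\sigma$ gives $W(\Omega)\le W_f$.

The operator $q_y$ is the $z$ component of a pseudospin vector. Hence $\dot q_0^f/t$ and $q_y^f$ belong to soft vectors. By Eq. (8), their commutator has norm at most $C_p(1+|y|)^{-p}$. Lemma 2 with $R=1+|y|$ and $\alpha=\frac14$ gives

$$|G_y|\le C_p\,t\,\nu\,(1+|y|)^{2d+2-p/4}.$$

For large $p$ this is summable against $|y|^2$, and Eq. (6) yields $W_f\le Ct\nu$.

For the density of states, note that $c_{0\sigma}^\dagger$ has $m=\frac12$. Adding an electron at $0<\omega\le\Omega$ transfers the energy $\omega-\Delta/2\le\Delta/2-3\gamma$. Apply Lemma 1 to $(c^\dagger_{0\sigma})^g$, where $g$ equals one on this range and vanishes above $\Delta/2-\gamma$. This bounds the electron-addition weight in the window by $C\nu$. For $\omega>0$ that weight is at least half of $N(\omega)$. ∎

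Whenever the half-filled model has a Mott gap, $\Delta$ is at least as large as that gap in every hole-doped ground state. Theorem 1 then gives $W(\Omega)\le Ct\delta$ for each $\Omega$ below the gap, with a constant independent of doping.

An explicit range of $U$ follows from Ref. [11]. For $U>4(1+\sqrt2)dt$, put

$$\Delta_G=\sqrt{(U-4dt)^2-32d^2t^2}.$$

Equations (2) and (9) of that paper imply the following for $0\le\Delta<\Delta_G$. The ground states of $K$ are the half-filled ground states of $H$, and at $T>0$

$$\delta\le\frac{1+(U-4dt)/\Delta_G}{e^{(\Delta_G-\Delta)/2T}-1}. \tag{14}$$

**Corollary.** *Let $U>4(1+\sqrt2)dt$ and $0<\Omega<\Delta_G$. For all temperatures and all hole dopings, including half filling,*

$$W(\Omega)\le Ct\left[\delta+e^{-(\Delta_G-\Omega)/12T}\right], \tag{15}$$

*where $C$ depends only on $d$ and on an upper bound for $U/(\Delta_G-\Omega)$.*

*Proof.* Put $\Delta_*=(\Delta_G+\Omega)/2$. If $\Delta\ge\Delta_*$, apply Theorem 1. If $\Delta<\Delta_*$ and $T=0$, the state is also a ground state at $\Delta_*$, and Theorem 1 applies there.

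Now let $\Delta<\Delta_*$ and $T>0$. Let $\rho_*$, $Z_*$, and $\delta_*$ be the state, partition function, and doping at $\Delta_*$. We claim that Lemma 1 holds in the state $\rho$ with $(\Delta,\delta)$ replaced by $(\Delta_*,\delta_*)$. Three changes are needed in its proof.

1. The right side of Eq. (11) becomes $(Z_*/Z)\,e^{2\Delta_*S/T}\rho_*$. Monotonicity of the doping gives $\ln(Z_*/Z)\le\Delta_*\delta_*V/2T$.
2. We choose $j_S=\lceil\Delta_*(4S+\delta_*V)/\gamma+\ln(V+1)\rceil$.
3. We use $\langle S\rangle\le\langle S\rangle_*$. This holds because the $\Delta$ derivative of the logarithm of the multiplet weight $\sinh[(S+\frac12)\Delta/T]/\sinh(\Delta/2T)$ increases with $S$.

Lemma 2 and the bound on $W$ use only Lemma 1 and the stationarity of $\rho$, so they carry over. Finally, Eq. (14) and $\delta_*\le1$ give $\delta_*\le Ce^{-(\Delta_G-\Omega)/4T}$. ∎

In particular, the half-filled ground state has exactly zero absorption below $\Delta_G$, whether or not its spin excitations are gapless.

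We next show that the linear law is attained and determine its coefficient. Let $e_\infty(\delta)$ be the ground-state energy per site of the $U=\infty$ model.

**Theorem 2.** *Fix $d\ge2$, $0<\theta<1$, and $0<\alpha<2/(d+2)$. There are constants $C$ and $C_0$, depending only on $d,\theta,\alpha$, with the following property. For $U\ge C_0t$, $T=0$, and every $0<\delta<1$, the thermodynamic limit satisfies*

$$\Big|W(\theta U)-\frac{\pi}{2d}|e_\infty(\delta)|\Big|\le C\,t\,\delta\,(t/U)^\alpha, \tag{16}$$

$$W(\theta U)-W(\omega)\le C\,t^3\delta/\omega^2\qquad(0<\omega\le\theta U). \tag{17}$$

*Proof.* Put $\gamma=(1-\theta)U/6$ and $\Delta_0=\theta U+3\gamma=U-3\gamma$. Let $f$ be even, with $0\le f\le1$, $f(0)=1$, and support in $|\omega|\le\theta U+\gamma$. The weight $W(\theta U)$ lies between $W_f$ for two such filters, one supported in $[-\theta U,\theta U]$ and one equal to one there. It therefore suffices to prove Eq. (16) for $W_f$.

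For an operator, $O(\varepsilon)$ will mean that $\|\cdot\|_p\le C_p\varepsilon$ for every $p$.

*Step 1: dressed operators.* Following Ref. [5], split $H_t=H_{\rm hole}+H_{\rm doub}+H_++H_-$. The first two terms exchange a singly occupied site with a hole or with a doublon. The last two create and destroy doublon–hole pairs. Let $h$ be the part of $H_{\rm hole}+H_{\rm doub}$ on the $2d$ bonds at the origin.

Define

$$a^0_\sigma=c^\dagger_{0\sigma}(1-n_{0,-\sigma}),\qquad b^0_\sigma=[\eta^-,a^0_\sigma].$$

These operators form a doublet. They turn a hole and a doublon, respectively, into a single electron. Choose a filter $g$ with $g(-U/2)=1$ and support within $\gamma/2$ of that point. Put

$$a_\sigma=(a^0_\sigma)^g,\qquad a'_\sigma=[H,a_\sigma]+\tfrac U2a_\sigma=[H_t,a_\sigma^0]^g,$$

and define $b_\sigma$ and $b'_\sigma$ in the same way.

Let $Y$ be supported on a fixed set of sites, and let $Y^{(0)}(\tau)$ be its evolution at $t=0$, which has the same support. Duhamel's formula reads

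$$Y(\tau)-Y^{(0)}(\tau)=i\int_0^\tau e^{iH\tau'}[H_t,Y^{(0)}(\tau-\tau')]e^{-iH\tau'}d\tau' .$$

Together with Eq. (7), it shows that a filtered $Y$ differs from its atomic-limit counterpart by $O(\|Y\|t/U)$. In the atomic limit our filters remove the terms containing $H_\pm$. Consequently,

$$\begin{aligned}q_0^f&=q_0+O(t/U),&\qquad \dot q_0^f&=i[h,q_0]+O(t^2/U),\\ a_\sigma&=a_\sigma^0+O(t/U),&\qquad a'_\sigma&=[h,a_\sigma^0]+O(t^2/U),\end{aligned} \tag{18}$$

and likewise for $b_\sigma$ and $b'_\sigma$.

Let $P_0$ and $P_2$ project on an empty and a doubly occupied origin. Then $\sum_\sigma a^{0\dagger}_\sigma a^0_\sigma=2P_0$ and $\sum_\sigma b^{0\dagger}_\sigma b^0_\sigma=2P_2$. Since $h$ changes $q_0$ by $\pm1$, we have $a^{0\dagger}_\sigma ha^0_\sigma=b^{0\dagger}_\sigma hb^0_\sigma=0$ and $\{P_0+P_2,h\}=h$. With ${\rm Re}$ denoting the Hermitian part, this gives

$$i\big[i[h,q_0],q_0\big]=-h={\rm Re}\sum_\sigma\big(a^{0\dagger}_\sigma[h,a^0_\sigma]+b^{0\dagger}_\sigma[h,b^0_\sigma]\big). \tag{19}$$

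For $|y|>1$, $q_y$ commutes with $[h,q_0]$. Equations (8) and (18) therefore give

$$\|[\dot q_0^f,q_y^f]\|\le C_p(t^2/U)(1+|y|)^{-p}\qquad(|y|>1). \tag{20}$$

Using $\sum_yG_y=0$, we rewrite Eq. (6) as

$$W_f=\frac\pi{4d}\Big[G_0-\sum_{|y|>1}(|y|^2-1)G_y\Big]. \tag{21}$$

*Step 2: energies and moderate doping.* The function $e_\infty$ is convex and vanishes at $\delta=0$ and $\delta=1$. It obeys

$$-2dt\min(\delta,1-\delta)\le e_\infty(\delta)\le-2dt\,\delta\,(1-C\delta^{2/d}). \tag{22}$$

The lower bound holds because no hole or electron can gain more than $2dt$. The upper bound is the energy of the fully polarized trial state [16]. Convexity then makes $e_\infty$ Lipschitz with constant $2dt$.

Let $e(\delta)\le e_\infty(\delta)$ be the ground-state energy per site of $H_t+U\sum_xn_{x\uparrow}n_{x\downarrow}$, and let $n_d$ be the doublon density. The Schwarz inequality gives $|\langle H_++H_-\rangle|\le CtV\sqrt{n_d}$. Also $\langle H_{\rm doub}\rangle\ge-2dt\,n_dV$.

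The term $H_{\rm hole}$ does not move doublons. In each sector with fixed doublon positions, we may replace every doublon by an up electron without changing $\langle H_{\rm hole}\rangle$. The resulting mixed state has no doublons and has hole density $\delta+n_d$. Hence $\langle H_{\rm hole}\rangle/V\ge e_\infty(\delta+n_d)$ in the limit. Altogether,

$$e_\infty(\delta)\ge e(\delta)\ge e_\infty(\delta)-Ct\sqrt{n_d}+Un_d .$$

This forces $\sqrt{n_d}\le Ct/U$. Therefore both $e(\delta)$ and $\langle h\rangle/2$ equal $e_\infty(\delta)+O(t^2/U)$. Equations (18)–(21) now give

$$W_f=\frac{\pi}{2d}|e_\infty(\delta)|+O(t^2/U).$$

This proves Eq. (16) for $\delta\ge\delta_1\equiv(t/U)^{d/(d+2)}$.

For $\delta\le\delta_1$ we shall need the chemical potential. The state minimizes $e(\delta)+\mu\delta$, so $\mu(2\delta_1-\delta)\ge e(\delta)-e(2\delta_1)$. With Eq. (22) this gives

$$\mu\ge2dt-Ct\,(t/U)^{2/(d+2)}\qquad(\delta\le\delta_1). \tag{23}$$

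*Step 3: counting dressed holes.* Suppose that $\Delta_0\le\Delta\le2U$. Then $q_0^f$, $\dot q_0^f/t$, $(a_\sigma,b_\sigma)$, and $(a'_\sigma,b'_\sigma)/t$ belong to soft multiplets. The operator $b_\sigma$ lowers $K$, so it annihilates the ground states.

The operator $q_0+\frac12\sum_\sigma(a_\sigma^\dagger a_\sigma-b^\dagger_\sigma b_\sigma)$ is the $z$ component of a vector. It is $O(t/U)$, because $q_0=P_2-P_0$. Lemma 3, applied to $U/t$ times this vector, gives

$$\sum_\sigma\langle a^\dagger_\sigma a_\sigma\rangle=2\delta\,[1+O(t/U)]. \tag{24}$$

At $\Delta=\Delta_0$, the operator $a_\sigma$ also lowers $K$, by at least $\gamma$. The left side of Eq. (24) then vanishes, so $\delta=0$ when $U/t$ is large. By monotonicity, $\delta>0$ requires $\Delta\ge\Delta_0$. Theorem 2 thus does not rely on Ref. [11].

Comparison with the empty lattice shows that $\delta<1$ requires $\mu\ge-2dt$, and hence $\Delta\le2U$. The supposition of this step therefore holds for all $0<\delta<1$.

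*Step 4: small doping.* Let $\delta\le\delta_1$. By Eq. (20) and Lemma 2, the sum in Eq. (21) is $O(t\delta(t/U)^\alpha)$. It remains to bound $G_0$ from both sides.

By Eqs. (18) and (19), the operator

$$t^{-1}\Big\{i[\dot q_0^f,q_0^f]-{\rm Re}\sum_\sigma(a_\sigma^\dagger a'_\sigma+b^\dagger_\sigma b'_\sigma)\Big\}$$

has norm $O(t/U)$. It is bilinear in soft multiplets, so Lemma 2 gives

$$G_0={\rm Re}\sum_\sigma\langle a^\dagger_\sigma a'_\sigma\rangle+O\big(t\delta(t/U)^\alpha\big).$$

In a ground state $\langle a_\sigma^\dagger[K,a_\sigma]\rangle\ge0$, and $[K,a_\sigma]=a'_\sigma-\mu a_\sigma$. Equations (23) and (24) then imply

$$G_0\ge4dt\,\delta\,[1-C(t/U)^\alpha]. \tag{25}$$

For the opposite inequality, consider

$$\Lambda=\sum_{|y|=1}(q_0^2+q_y^2)+h/t .$$

Each bond term of $h$ has norm $t$ and acts only when one end of the bond is charged. Thus $\Lambda\ge0$, and $\Lambda$ vanishes on the kernel of $\Sigma=\sum_{|y|\le1}q_y^2$. It follows that $\Lambda^{1/2}=\sum_{|y|\le1}X_yq_y$, with the bounded operators $X_y=\Lambda^{1/2}\Sigma^{-1}q_y$. Here the inverse is taken on the range of $\Sigma$. The positive operator

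$$\tilde\Lambda=\Big(\sum_yX_yq_y^f\Big)^\dagger\Big(\sum_yX_yq_y^f\Big)$$

equals $\Lambda+O(t/U)$.

Let $\tilde n_y$ be the translate of $\frac12\sum_\sigma(a^\dagger_\sigma a_\sigma+b_\sigma^\dagger b_\sigma)$. Then $\tilde n_y=q_y^2+O(t/U)$, and Eq. (24) gives $\langle\tilde n_y\rangle=\delta[1+O(t/U)]$. The operator

$$\sum_{|y|=1}(\tilde n_0+\tilde n_y)-t^{-1}i[\dot q_0^f,q_0^f]-\tilde\Lambda$$

has norm $O(t/U)$ and has the form required by Lemma 2. Since $\langle\tilde\Lambda\rangle\ge0$, we obtain

$$G_0\le4dt\,\delta\,[1+C(t/U)^\alpha]. \tag{26}$$

Equations (21), (25), and (26) give $W_f=\pi t\delta[1+O((t/U)^\alpha)]$. By Eq. (22), $(\pi/2d)|e_\infty(\delta)|$ has the same form for $\delta\le\delta_1$. This completes the proof of Eq. (16).

*Step 5: the frequency scale.* Take $f=1$ on $[-\theta U,\theta U]$. The operator $\ddot q_0^f$ is $\dot q_0$ filtered with $i\omega f(\omega)$. This filter is of size $U$ and vanishes at the atomic frequencies $0$ and $\pm U$. Step 1 therefore gives $\ddot q_0^f=O(t^2)$. As in Eq. (6),

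$$\frac12\int\omega^2\sigma f^2d\omega=-\frac\pi{4d}\sum_y|y|^2\,i\langle[\ddot q_0^f,\dot q_y^f]\rangle .$$

Lemma 2 and Eq. (8), applied to $\ddot q_0^f/t^2$ and $\dot q_y^f/t$, bound this by $Ct^3\delta$. Chebyshev's inequality gives Eq. (17). ∎

Equation (1) follows from Eqs. (16) and (22). Convexity of $e_\infty$, with $e_\infty(\frac12)<0$, also shows that for large $U$ the weight $W(\theta U)$ lies between two positive multiples of $t\delta$ throughout $0<\delta\le\frac12$.

The dependence of the constants on $d$ cannot be removed. With the scaling $t=t^*/2\sqrt d$ of Ref. [2], the natural unit of optical weight is $t^*/d$. In that unit the slope in Eq. (1) is $\pi\sqrt d/2$. Hence no bound $W\le C(t^*/d)\delta$ can hold with a single constant for all $d$ and all large $U$.

## IV. Comparison to Experiment

The theorems bear on three features of the cuprate spectra [1,2].

First, the undoped compounds are optically gapped, and doping fills in the gap. Equation (15) gives an exact gap at $\delta=T=0$. It also shows that the weight moved into the gap is at most linear in $\delta$, and that heating adds only an activated term to this bound.

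Second, the new absorption appears far below the gap edge. By Eqs. (1) and (17), at small doping and large $U$ all but a fraction $O(t^2/\omega^2)$ of the subgap weight lies below $\omega$. The total equals the weight $\pi\delta/2m$ of $\delta$ free carriers per site with the band-edge mass $m=1/2t$.

Third, the mid-IR band grows rapidly near half filling. Our results do not decide between the linear Drude weight of Ref. [2] and the quadratic one suggested in Ref. [4]. They do show that the two components are constrained together. If $D/\delta\to0$ at large fixed $U$, then absorption at nonzero frequencies, no higher than order $t$, must carry the entire linear weight.

The comparison is only qualitative. In two dimensions the Corollary requires $U/t>8(1+\sqrt2)\approx19.3$, which exceeds the usual cuprate estimates. At smaller $U$, Theorem 1 still applies, but the existence of the Mott gap becomes an input. In addition, second-neighbor hopping breaks the pseudospin symmetry used in the proofs.

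## V. Conclusion

We have proved that the combined Drude and mid-IR weight of the strongly coupled Hubbard model is proportional to the doping in every finite dimension $d\ge2$. The slope at small doping tends to $\pi t$ as $U/t\to\infty$. The estimates remain valid as $\delta\to0$ at fixed $U$, whatever the nature of the doped ground state. The upper bound extends to all temperatures, and to any coupling at frequencies below $U-2\mu$.

Several questions raised in Ref. [2] remain open. We have not derived the temperature dependence of the Drude width or separated the Drude peak from the mid-IR band. The constants have not been evaluated, and the strict limit $d=\infty$ is not covered.
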